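# Anomalous occupations beyond Bose selection in non-equilibrium steady states of ideal Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ideal Bose gas driven far from equilibrium is expected to show Bose selection: at large particle number $N$, each single-particle occupation either grows linearly or saturates. We prove that a third behavior occurs when some transition rates vanish. We treat the exact many-body steady state of systems with three condensates, any number of intermediate states, and one state that is not coupled directly to the condensates. The occupation of this remote state has a power-law tail, whose exponent $\kappa$ is the principal eigenvalue of an explicit Sturm-Liouville problem. We determine the scaling exponents of all its positive moments. For $\kappa<1$ the mean occupation grows like $N^{1-\kappa+o(1)}$, although mean-field theory predicts saturation. In a five-state model every growth exponent between zero and one is reached by varying one coupling, and the effect needs no fine tuning of the nonzero rates. We also disprove the conjecture that mean-field theory selects a unique set of states for every connected rate matrix.

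## I. Introduction

Quantum gases that are periodically driven or coupled to several heat baths relax to steady states that are not fixed by thermodynamics. For the ideal Bose gas, the organizing principle at high density is Bose selection [1,2]. A group of selected states takes up all added particles, and the other occupations saturate. The selected states are related to the optimal strategies of a zero-sum game [3]. Their number has been studied for various classes of rates [4], and the concept has been applied to photonic systems [5,6] and to bath engineering [7].

The most complete account of the theory is that of Vorberg *et al.* [2], which rests on a mean-field approximation and its extension to two-particle correlations. Section IV I of that work treats rate matrices that are not fully connected, as they result from selection rules or from spatially separated modes. It concludes that the non-selected occupations still saturate, including those of states without direct coupling to a condensate. It also conjectures that the mean-field equations still have a unique selected set.

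In this paper we obtain the large-$N$ scaling of the exact steady state for a class of such rate matrices, without any closure approximation. The division into two groups turns out to be incomplete. A state can acquire an occupation $N^{\alpha+o(1)}$ with any $0<\alpha<1$, and we give a formula for $\alpha$.

The mechanism combines two known ideas. First, three cyclically coupled populations oscillate rapidly while their amplitude diffuses slowly. This was described by stochastic averaging in Ref. [8] and proved for a symmetric three-state model in Ref. [9]. Second, a randomly varying growth rate produces power-law tails [10–12] and on-off intermittency [13]. In Refs. [10–12] the random environment is prescribed. Here the condensates generate it, and the growing state acts back on them. Power-law statistics are also known for open quantum systems with nonlinear dissipation [14], and a lack of saturation has been reported for a one-dimensional gas with pumping and loss [15]. Our system has only single-particle jumps, a sharp particle number, and finitely many states.

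Section II defines the master equation and the models. Section III contains the mean-field prediction, some exact relations, and the averaged description of the condensates. In Sec. IV we state and prove the scaling laws and give the counterexample to mean-field uniqueness. Two technical steps are carried out in the appendices.

## II. General framework and models

### A. Master equation for the ideal Bose gas

In the weak-coupling limit the steady state is diagonal in the occupation numbers $\mathbf n$ [2]. Let $R_{ij}\ge0$ be the single-particle rate from $j$ to $i$, with $R_{ii}=0$. The occupations follow the jump process with generator

$$
Lf(\mathbf n)=\sum_{i,j}R_{ij}\,n_j(1+n_i)\,[f(\mathbf n+\mathbf e_i-\mathbf e_j)-f(\mathbf n)],\qquad \sum_i n_i=N. \tag{1}
$$

For connected rates the steady state is unique. Its expectation values satisfy

$$
\langle Lf\rangle=0 \tag{2}
$$

for every $f$. We write $\bar n_i=\langle n_i\rangle$, $A_{ij}=R_{ij}-R_{ji}$, and $\Gamma_i=\sum_jR_{ji}$. The rates are fixed as $N\to\infty$. The symbols $c$ and $C$ denote positive constants that do not depend on $N$ and may change from line to line.

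### B. Model systems

We consider three states $\mathcal S=\{1,2,3\}$, a finite nonempty set $\mathcal B$ of *bridge* states, and one *remote* state $0$. The index $m$ always runs over $\mathcal B$, and $n_{\mathcal B}=\sum_mn_m$. We make four assumptions.

(i) The rates within $\mathcal S$ are positive and cyclic, $A_{21},A_{32},A_{13}>0$. The restriction of $A$ to $\mathcal S$ then has a one-dimensional kernel, spanned by

$$
\nu=(A_{32},A_{13},A_{21})/(A_{32}+A_{13}+A_{21}). \tag{3}
$$

(ii) The bridge states drain into the others: $R_{jm}>R_{mj}>0$ for $j\in\mathcal S\cup\{0\}$. The rates within $\mathcal B$ are arbitrary.

(iii) The remote state is not coupled to $\mathcal S$: $R_{0j}=R_{j0}=0$ for $j\in\mathcal S$.

(iv) With

$$
a_m=\sum_{j\in\mathcal S}\nu_jA_{jm},\qquad \bar\Gamma=\sum_{j\in\mathcal S}\nu_j\Gamma_j,\qquad \theta=\max_m\frac{A_{0m}}{a_m}, \tag{4}
$$

the loss rate of the remote state obeys

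$$
\delta\equiv\Gamma_0-\theta\bar\Gamma>0. \tag{5}
$$

Apart from the three missing links in (iii), these are open conditions. At bridge occupations $\rho_m\ge0$, the net gain of the remote state is

$$
g(\rho)\equiv\sum_mA_{0m}\rho_m-\Gamma_0\;\le\;-\delta+\theta\Big(\sum_ma_m\rho_m-\bar\Gamma\Big). \tag{6}
$$

Our example has the states $0,1,2,3,4$, with $\mathcal B=\{4\}$ and

$$
R=\begin{pmatrix}0&0&0&0&3\gamma\\0&0&1&2&10\\0&2&0&1&19\\0&1&2&0&19\\2\gamma&9&9&9&0\end{pmatrix}. \tag{7}
$$

Here $\nu_j=1/3$, $a_4=7$, $\bar\Gamma=12$, $\theta=\gamma/7$, and $\delta=2\gamma/7$. The assumptions therefore hold for every coupling $\gamma>0$. Such rates can be produced by a sufficiently cold bath together with a sufficiently inverted one, since each bath has an independent coupling matrix element for each pair of states.

## III. Methods

### A. Mean-field theory

The mean-field equations [1,2] read

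$$
\dot{\bar n}_i=(R\bar n)_i+\bar n_i\,[(A\bar n)_i-\Gamma_i]. \tag{8}
$$

A stationary solution has positive occupations, so that

$$
(A\bar n)_j\le\Gamma_j,\qquad j\in\mathcal S. \tag{9}
$$

These inequalities imply

$$
\sum_ma_m\bar n_m\le\bar\Gamma,\qquad \bar n_j=\nu_j(N-\bar n_0)+O(1)\quad(j\in\mathcal S). \tag{10}
$$

The first relation follows by summing Eq. (9) with weights $\nu_j$. For the second, note that the numbers $y_j=\sum_{l\in\mathcal S}A_{jl}\bar n_l$ obey $y_j\le\Gamma_j$ and $\sum_j\nu_jy_j=0$. They are therefore bounded, so $(\bar n_1,\bar n_2,\bar n_3)$ is at bounded distance from the kernel (3).

Equations (6) and (10) give $g\le-\delta$ at the stationary bridge occupations. Equation (8) for $i=0$ then shows that $\bar n_0$ is bounded. Letting $N\to\infty$ in Eq. (8), we find for every mean-field steady state

$$
\bar n_m\to\nu_m^{(1)}=\frac{\sum_{j\in\mathcal S}R_{mj}\nu_j}{a_m},\qquad \bar n_0\to\frac{\sum_mR_{0m}\nu_m^{(1)}}{-g(\nu^{(1)})}. \tag{11}
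$$

For the example (7), mean-field theory predicts $\bar n_0\to27/5$ for all $\gamma$.

### B. Exact relations

We now return to the full process (1). For the harmonic numbers $H(n)=\sum_{k=1}^n1/k$, direct substitution gives

$$
LH(n_i)=(A\mathbf n)_i-\Gamma_i+\mathbb 1_{n_i=0}\sum_jR_{ji}(1+n_j). \tag{12}
$$

By Eq. (2), the inequalities (9) hold in the exact steady state, and so does Eq. (10). The mean-field argument for the saturation of $\bar n_0$ does not carry over, because it factorizes $\langle n_0n_m\rangle$.

Let $Y=\sum_{j\in\mathcal S}\nu_jH(n_j)$. This is a discrete counterpart of the relative entropy used in Ref. [3]. Equation (12) yields

$$
LY\ge\sum_ma_mn_m-\bar\Gamma. \tag{13}
$$

Together with Eq. (6), this shows that $L[H(n_0)-\theta Y]\le-\delta$ whenever $n_0>0$. The function in brackets varies by at most $(1+\theta)H(N)$. By Dynkin's formula, the time $\tau$ at which the remote state first becomes empty satisfies

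$$
\mathbb E_{\mathbf n}\,\tau\le(1+\theta)H(N)/\delta \tag{14}
$$

for every initial state. This bound controls the regime $n_0\sim N$, in which the remote state acts back on the condensates.

Next we bound the bridge occupations. Choose $\lambda>0$ such that $e^{-\lambda}R_{jm}>R_{mj}$ for all $j\notin\mathcal B$ and all $m$. Then

$$
\frac{Le^{\lambda n_{\mathcal B}}}{(e^\lambda-1)e^{\lambda n_{\mathcal B}}}=\sum_{j\notin\mathcal B,\,m}\big[R_{mj}n_j(1+n_m)-e^{-\lambda}R_{jm}(1+n_j)n_m\big]\le(N-n_{\mathcal B}+4)(C-cn_{\mathcal B}).
$$

Since $(N-n+1)n\ge N$ for $1\le n\le N$, it follows that $Le^{\lambda n_{\mathcal B}}\le N(C-ce^{\lambda n_{\mathcal B}})$. Hence

$$
\langle e^{\lambda n_{\mathcal B}}\rangle\le C. \tag{15}
$$

Finally, for $s>0$ let $f_s(n)=\prod_{k=1}^n(1+s/k)$, which lies between two constant multiples of $(1+n)^s$. With $g$ evaluated at $\rho_m=n_m$, one finds

$$
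Lf_s(n_0)=f_s(n_0)\Big[sg+\frac{s^2}{n_0+s}\sum_mR_{m0}(1+n_m)\Big]. \tag{16}
$$

### C. Averaging over the condensate oscillations

Let $x_j=n_j/(n_1+n_2+n_3)$ for $j\in\mathcal S$. On the fast time scale $1/N$, these fractions and the expected bridge occupations follow the flow

$$
\dot x_j=x_j(Ax)_j,\qquad \dot\rho_m=(Rx)_m+(Ax)_m\rho_m, \tag{17}
$$

where the matrix products run over $\mathcal S$. We use this flow only to define coefficients and test functions. Introduce

$$
h(x)=\sum_{j\in\mathcal S}\nu_j\ln\frac{\nu_j}{x_j},\qquad d(x)=\frac12\sum_{i,j\in\mathcal S}R_{ij}x_ix_j\Big(\frac{\nu_i}{x_i}-\frac{\nu_j}{x_j}\Big)^2. \tag{18}
$$

The convex function $h$ is conserved. It vanishes at the only interior fixed point $\nu$ and is infinite on the boundary of the simplex. Each level set with $0<h<\infty$ is a periodic orbit. Since $(Ax)_m\le-c$, the variables $\rho_m$ relax exponentially to a unique periodic solution, which is bounded uniformly in $h$.

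Each finite level of $h$ thus carries exactly one invariant probability measure of the flow (17). We denote its averages by $[\,\cdot\,]_h$. By uniqueness and compactness, these averages are continuous in $h$ and in the rates, and time averages converge to them uniformly for bounded $h$ and $\rho$. Define

$$
D(h)=[d]_h,\qquad b(h)=\bar\Gamma-\sum_ma_m[\rho_m]_h,\qquad G(h)=[g]_h, \tag{19}
$$

$$
w(h)=\frac1{D(h)}\exp\int_1^h\frac{b(h')}{D(h')}\,dh'. \tag{20}
$$

The physical picture is that $h$ diffuses with generator $D\partial_h^2+b\partial_h$, while $n_0$ grows at the rate $G(h)$. The exponent that will govern the remote state is

$$
\kappa=\inf\Big\{\frac{\int Dw\,u'^2}{\int Gw\,u^2}\;:\;\int Gw\,u^2>0\Big\}. \tag{21}
$$

The integrals run over $0<h<\infty$, and $u$ ranges over locally absolutely continuous functions with $\int w(u^2+Du'^2)<\infty$. We set $\kappa=\infty$ if $G\le0$ everywhere. Otherwise $\kappa$ is finite.

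We also need the principal eigenvalue of $D\partial_h^2+b\partial_h+sG$,

$$
\Lambda(s)=\sup_u\frac{\int w\,(sGu^2-Du'^2)}{\int wu^2}. \tag{22}
$$

Appendix A shows that the maximizer is bounded above and away from zero, that $\kappa>0$, and that

$$
\Lambda(s)<0\quad(0<s<\kappa),\qquad \Lambda(s)>0\quad(s>\kappa). \tag{23}
$$

## IV. Bose selection for not fully connected rate matrices

### A. Anomalous occupation of the remote state

We can now state the main result. *Under assumptions (i)–(iv), the exact steady state obeys Eq. (10), and the moments of the remote occupation scale as*

$$
\langle n_0^q\rangle=\begin{cases}O(1),&0<q<\kappa,\\[2pt] N^{q-\kappa+o(1)},&q\ge\kappa.\end{cases} \tag{24}
$$

*If $\kappa$ is finite, then for every fixed $0<\beta<1$,*

$$
\Pr(n_0\ge N^\beta)=N^{-\beta\kappa+o(1)}. \tag{25}
$$

The proof is given in Secs. IV C and IV D.

For $\kappa>1$ the usual picture of Bose selection holds for the mean occupations. For $\kappa<1$ there are three groups of states. The states in $\mathcal S$ have occupations $\nu_jN+o(N)$, the bridge occupations stay bounded, and $\bar n_0=N^{1-\kappa+o(1)}$.

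In the latter case the remote state is intermittent. Its typical occupation is of order one, because its moments of low order are bounded. Its mean is dominated by rare bursts, and $\langle n_0^2\rangle/\bar n_0^2=N^{\kappa+o(1)}$ diverges.

### B. Tuning the exponent

There is an elementary sufficient condition for $\kappa<\infty$, since

$$
\lim_{h\to\infty}G(h)=\sum_mA_{0m}\sum_{j\in\mathcal S}\nu_j\frac{R_{mj}}{A_{jm}}-\Gamma_0. \tag{26}
$$

To derive this, average $d\ln x_j/dt=(Ax)_j$ over a period. This gives $A[x]_h=0$ on $\mathcal S$, so $[x]_h=\nu$. Any limit of the orbit measures for $h\to\infty$ is an invariant measure on the boundary of the simplex. The motion along each edge is monotone, so this measure is supported on the vertices. Its mean is $\nu$, so vertex $j$ has weight $\nu_j$. At that vertex $\rho_m=R_{mj}/A_{jm}$, which proves Eq. (26).

For the example (7), $G=\gamma([\rho_4]_h-2)$. The average $[\rho_4]_h$ equals $9/7$ at $h=0$ and tends to $18/5$ as $h\to\infty$. The remote state is therefore damped at the mean-field fixed point, but amplified during large oscillations.

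Neither $D$, $w$, nor $[\rho_4]_h$ depends on $\gamma$. Equation (21) thus gives $\kappa=\gamma_c/\gamma$ with a constant $0<\gamma_c<\infty$, and

$$
\lim_{N\to\infty}\frac{\ln(1+\bar n_0)}{\ln N}=\max\Big\{0,\;1-\frac{\gamma_c}{\gamma}\Big\}. \tag{27}
$$

Every exponent between zero and one occurs, whereas the mean-field limit is $27/5$ for all $\gamma$.

The effect needs no fine tuning of the nonzero rates. Choose a trial function in Eq. (21) with compact support where $G>0$, and take $\gamma$ so large that the quotient is below one. The quotient is continuous in the rates. Hence $0<\kappa<1$ on a whole neighborhood of this rate matrix, within the matrices obeying (iii). At fixed $N$ the steady state is also continuous in the rates. Sufficiently small rates in place of the zeros therefore preserve the occupations, to any given accuracy, over any prescribed finite range of $N$.

No finite polynomial closure of the correlation hierarchy can reproduce Eq. (27). This includes the augmented mean-field theory of Ref. [2]. An isolated solution branch of finitely many polynomial equations in the moments and in $N$ is an algebraic function of $N$, so its growth exponent is rational. The exponent (27) takes irrational values.

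### C. Approximate eigenfunctions

The proof uses test functions built from the principal eigenfunction, as in the theory of moment Lyapunov exponents [16]. Fix $s>0$, $\eta>0$, and $0<\beta<1$, and set

$$
\ell=\ln N,\qquad r=\lceil N^\beta\rceil,\qquad \Omega=\{n_0\le2r,\ n_{\mathcal B}\le\ell^2\}.
$$

Appendix B constructs, for large $N$, two functions $\phi_\pm(\mathbf n)$ with $|\phi_\pm|\le C$ everywhere. They satisfy $\phi_\pm\ge c$ on $\Omega$ and on the states one jump away from it. With $V_\pm=f_s(n_0)\phi_\pm$, the following inequalities hold on $\Omega$:

$$
LV_+\ge[\Lambda(s)-\eta]V_+, \tag{28a}
$$

$$
LV_-\le[\Lambda(s)+\eta]V_-+C(1+n_{\mathcal B}), \tag{28b}
$$

$$
\pm L\phi_\pm\ge-C(1+n_{\mathcal B}). \tag{28c}
$$

The constants may depend on $s$, $\eta$, and $\beta$.

### D. Proof of the scaling laws

We first bound the tail from above. Take $0<s<\kappa$ and $\eta<|\Lambda(s)|$, and run the stationary process for the time $\ell^3$. By Eq. (14) and the Markov property, the remote state is empty at some time $\tau\le\ell^3$, except with probability $Ce^{-c\ell^2}$. The total jump rate is at most $CN^2$. By Eq. (15), the probability that $n_{\mathcal B}$ ever exceeds $\ell^2$ during the run is therefore also at most $Ce^{-c\ell^2}$.

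Starting at $\tau$, stop the process when $n_0$ reaches $r$, when $n_{\mathcal B}$ exceeds $\ell^2$, or when the run ends. Initially $V_-\le C$, and $LV_-\le C\ell^2$ until the stop. By Dynkin's formula, the expectation of $V_-$ at the stop is at most $C\ell^5$. There $V_-$ is positive, and it is at least $cr^s$ if $n_0=r$. Since the state at the end of the run has the stationary distribution,

$$
\Pr(n_0\ge r)\le C\ell^5r^{-s}\qquad(0<s<\kappa). \tag{29}
$$

For the remaining bounds, let $s>0$ be arbitrary. We apply Eq. (2) to $\vartheta(n_0)\phi_\pm$, where

$$
\vartheta(n)=f_s(n)\min\{1,\max(0,2-n/r)\}.
$$

There are four regions.

- On $\Omega'=\{n_0<r,\ n_{\mathcal B}\le\ell^2\}$ we have $L(\vartheta\phi_\pm)=LV_\pm$.
- For $n_0>2r$ we have $L(\vartheta\phi_\pm)=0$.
- For $r\le n_0\le2r$ and $n_{\mathcal B}\le\ell^2$, jumps that change $n_0$ have total rate at most $Cr\ell^2$ and change $\vartheta$ by at most $Cr^{s-1}$. With Eq. (28c), this gives $\pm L(\vartheta\phi_\pm)\ge-C\ell^2r^s$.
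- The states with $n_{\mathcal B}>\ell^2$ contribute at most $CN^{2+s}e^{-\lambda\ell^2}=o(1)$ to the expectation.

It follows that

$$
\pm\langle\mathbb 1_{\Omega'}LV_\pm\rangle\le C\ell^2r^s\Pr(n_0\ge r)+o(1). \tag{30}
$$

For $s>\kappa$ and $\eta<\Lambda(s)$, take the upper sign. By Eq. (28a), the left-hand side is at least $c\Pr(\Omega')\ge c[1-\Pr(n_0\ge r)]-o(1)$. Thus

$$
\Pr(n_0\ge r)\ge c\,\ell^{-2}r^{-s}\qquad(s>\kappa). \tag{31}
$$

Letting $s\to\kappa$ in Eqs. (29) and (31) proves Eq. (25).

Now let $0<q<\kappa$. Choose $s'\in(q,\kappa)$ and $\beta<1$ with $\beta s'>q$. Use Eq. (30) with the lower sign, $s=q$, and $\eta<|\Lambda(q)|$. Its right-hand side is $o(1)$, by Eq. (29) with exponent $s'$. Equations (28b) and (15) then give $\langle\mathbb 1_{\Omega'}n_0^q\rangle\le C$. The complement of $\Omega'$ contributes at most

$$
CN^q\big(\ell^5r^{-s'}+e^{-\lambda\ell^2}\big)=o(1).
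$$

This proves the first line of Eq. (24).

For $q\ge\kappa$, the bound $n_0\le N$ gives $\langle n_0^q\rangle\le N^{q-s}\langle n_0^s\rangle\le CN^{q-s}$ for every $0<s<\kappa$. Conversely, Eq. (25) gives $\langle n_0^q\rangle\ge N^{\beta(q-\kappa)+o(1)}$ for every $\beta<1$. This proves the second line.

### E. Non-uniqueness of the mean-field selected set

Vanishing rates also invalidate the uniqueness conjecture of Ref. [2]. Consider four states $1,\dots,4$ on a ring, with

$$
R=\begin{pmatrix}0&0&2&6\\0&0&6&2\\1&4&0&0\\4&1&0&0\end{pmatrix}. \tag{32}
$$

After eliminating $\bar n_1=N-\bar n_2-\bar n_3-\bar n_4$, Eq. (8) becomes

$$
\begin{aligned}
\dot{\bar n}_2&=6\bar n_3+2\bar n_4+\bar n_2(2\bar n_3+\bar n_4-5),\\
\dot{\bar n}_3/N&=1-\bar n_3+O(1/N),\\
\dot{\bar n}_4/N&=4-2\bar n_4+O(1/N).
\end{aligned}
$$

The remainders are polynomials in the occupations divided by $N$. At $1/N=0$ the right-hand sides vanish for $(\bar n_2,\bar n_3,\bar n_4)=(10,1,2)$. Their Jacobian is triangular, with diagonal entries $-1,-1,-2$. The implicit function theorem therefore gives a positive steady state for large $N$ in which only state 1 is selected. It is linearly stable, with eigenvalues asymptotic to $-1$, $-N$, and $-2N$.

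The rates (32) are invariant under the simultaneous exchange $1\leftrightarrow2$, $3\leftrightarrow4$. Hence there is a second stable steady state, in which only state 2 is selected. Both solutions persist under small changes of the nonzero rates, including changes that break the symmetry.

## V. Conclusions and outlook

For not fully connected rate matrices, linear growth and saturation do not exhaust the behavior of a driven-dissipative ideal Bose gas. Amplitude fluctuations of a fragmented condensate can feed a remote state in rare bursts. For the class of Sec. II B we have determined the resulting tail and the scaling of all positive moments from the master equation. Equation (21) decides whether the mean occupation saturates, apart from the marginal case $\kappa=1$, and gives the exponent when it does not.

Our estimates leave subpolynomial prefactors undetermined. Several remote states may influence each other's bursts, which we have not treated. Systems with five or more condensates also require new ideas, because the fast motion then need not be periodic.

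## Appendix A: The averaged eigenvalue problem

Write $P=Dw$. Then $P'=bw$ and $Du''+bu'=(Pu')'/w$.

*Behavior at the endpoints.* Near $\nu$, both $d$ and $h$ are comparable to $|x-\nu|^2$, so $ch\le D\le Ch$ for small $h$. Moreover,

$$
b(0)=\sum_{i,j\in\mathcal S}R_{ij}\nu_j>0.
$$

Hence $P(0^+)=0$, and $\int_0^hw\le CP(h)$ for small $h$.

The smallest coordinate obeys $x_{\min}\le e^{-h}$. For large $h$, the term of $d$ that pairs the smallest with the largest coordinate gives $d\ge c/x_{\min}$, so $D\ge ce^h$. Since $b$ is bounded, $P$ has a finite positive limit at infinity, and $w\le Ce^{-h}$ for large $h$. Thus $w$ is integrable, and so is

$$
\omega(h)=\frac1{P(h)}\min\Big\{\int_0^hw,\ \int_h^\infty w\Big\}. \tag{A1}
$$

*The eigenfunction.* The Cauchy-Schwarz inequality gives

$$
|u(h)-u(1)|^2\le\Big|\int_1^hP^{-1}\Big|\int Pu'^2.
$$

The first factor is integrable against $w$, by Fubini's theorem and the integrability of $\omega$. Sets on which $\int(wu^2+Pu'^2)$ is bounded are therefore precompact in $L^2(w)$, by the Arzelà-Ascoli theorem and dominated convergence. The supremum (22) is attained at some $u\ge0$. Its Euler-Lagrange equation is

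$$
Pu'(h)=\int_0^h\psi w=-\int_h^\infty\psi w,\qquad \psi=(\Lambda-sG)u. \tag{A2}
$$

So $u$ is twice continuously differentiable and, by uniqueness for this differential equation, positive on $(0,\infty)$.

Near either endpoint, the integrated form of Eq. (A2) is a contraction on bounded functions, because $\omega$ is integrable. It yields a solution $u_1$ that tends to one at that endpoint. The quantity $|Pu_1'|$ is at most a constant times the integral of $w$ between $h$ and the endpoint. Since $Pu'\to0$ and $u\in L^1(w)$, the constant Wronskian $P(u'u_1-uu_1')$ tends to zero along a sequence approaching the endpoint. Thus $u$ is a multiple of $u_1$. It has positive finite limits at both ends, and $c\le u\le C$.

*The sign of $\Lambda$.* The function $\Lambda$ is convex, and $\Lambda(0)=0$. Equation (6) gives $G\le-\delta-\theta b$. Since $\int bw=P(\infty)>0$, we obtain $\int Gw<0$.

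Maximizers normalized by $\int wu^2=1$ obey $\int Pu'^2\le Cs$, so they tend to a constant in $L^2(w)$ as $s\to0$. Therefore $\Lambda(s)\le s\int Gwu^2<0$ for small $s>0$. By Eqs. (21) and (22), for $s>0$ we have $\Lambda(s)>0$ exactly when $s>\kappa$. Hence $\kappa>0$, and convexity gives Eq. (23).

## Appendix B: Construction of the test functions

We use the perturbed test function method [17], with an extra term for the boundary of the simplex, where the period diverges. Let $u$ be the eigenfunction of Appendix A and write $\Lambda=\Lambda(s)$.

We choose, in this order, a small $\epsilon>0$, a large cutoff $h_1$, a large averaging time $T$, and a large $N$. In this appendix $c$ and $C$ do not depend on these choices. Terms $o(1)$ vanish uniformly on $\Omega$ as $N\to\infty$. Functions of $\rho$ are evaluated at $\rho_m=n_m$, we write $|\rho|=\sum_m\rho_m$, and a dot denotes the derivative along the flow (17).

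### 1. Truncation of the eigenfunction

Let $\zeta$ be continuous and decreasing, equal to one for $h\le h_1$ and to zero for $h\ge h_1+1$. Set

$$
\tilde\psi=\zeta\,(\psi-k),\qquad k=\frac{\int\zeta\psi w}{\int\zeta w},\qquad \tilde u(h)=u(0)+\int_0^h\frac{dh'}{P(h')}\int_0^{h'}\tilde\psi w.
$$

Since $\int\tilde\psi w=0$, the function $\tilde u$ is constant for $h\ge h_1+1$, and $|\tilde u'|\le C\omega$. As $h_1\to\infty$ we have $k\to0$, and dominated convergence gives $\tilde u\to u$ uniformly. For large $h_1$ it follows that $c\le\tilde u\le C$ and

$$
|D\tilde u''+b\tilde u'+(sG-\Lambda)\tilde u|=|\tilde\psi-(\Lambda-sG)\tilde u|\le\epsilon+C\,\mathbb 1_{h\ge h_1}. \tag{B1}
$$

The function $U(x)=\tilde u(h(x))$ is twice continuously differentiable on the closed simplex. Only the point $\nu$ needs checking. As $h\to0$,

$$
\tilde u'=\frac{\int_0^h\tilde\psi w}{\int_0^hbw}\to\frac{\tilde\psi(0)}{b(0)},\qquad D\tilde u''=\tilde\psi-b\tilde u'\to0.
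$$

Since $|\nabla h|^2\le CD$ near $\nu$, the gradient and Hessian of $U$ extend continuously to that point.

### 2. Expansion of the generator

On $\Omega$ we have $n_1+n_2+n_3=N(1-o(1))$. For jumps within $\mathcal S$, expand $U$ to second order. The term of order $N$ is proportional to $\dot U=0$. Using

$$
(\partial_i-\partial_j)h=\frac{\nu_j}{x_j}-\frac{\nu_i}{x_i},\qquad(\partial_i-\partial_j)^2h=\frac{\nu_i}{x_i^2}+\frac{\nu_j}{x_j^2},
$$

the remaining contribution to $LU$ is

$$
d\,\tilde u''+\tilde u'\Big[\sum_{i,j\in\mathcal S}R_{ij}\nu_j-\frac12\sum_{i\in\mathcal S}\frac{\nu_i(Ax)_i}{x_i}\Big]+o(1).
$$

For jumps between $\mathcal S$ and $\mathcal B$, first order suffices. Since $n_j\,\partial h/\partial n_j=x_j-\nu_j$, they contribute

$$
\tilde u'\sum_{j\in\mathcal S,\,m}(A_{jm}n_m-R_{mj})(x_j-\nu_j)+o(1).
$$

Other jumps do not change $U$. Adding the two terms gives $(L+sg-\Lambda)U=F+o(1)$, where

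$$
F=d\,\tilde u''+\tilde u'\Big[\bar\Gamma-\sum_ma_m\rho_m+\dot Q\Big]+(sg-\Lambda)\tilde u,\qquad Q=\frac12\sum_{j\in\mathcal S}\frac{\nu_j}{x_j}-|\rho|. \tag{B2}
$$

The function $F$ is affine in $\rho$, with coefficients continuous on the closed simplex. Because $[\dot Q]_h=0$, its orbit average is the expression bounded in Eq. (B1).

Next let $\chi(x,\rho)$ be affine in $\rho$ with smooth coefficients. Jumps within $\mathcal S$ and between $\mathcal S$ and $\mathcal B$ generate the two parts of the flow (17). Jumps between $0$ and $\mathcal B$ have total rate $O((1+n_0)(1+n_{\mathcal B}))$, and those within $\mathcal B$ have total rate $O((1+n_{\mathcal B})^2)$. A first-order expansion in $x$ therefore gives, on $\Omega$,

$$
L(\chi/N)=\dot\chi+O\Big(\frac{(1+n_{\mathcal B})(1+n_0+n_{\mathcal B})}{N}\Big)=\dot\chi+o(1). \tag{B3}
$$

### 3. Removal of the oscillations

Choose $\tilde F$, affine in $\rho$ with smooth coefficients, such that $|F-\tilde F|\le\epsilon(1+|\rho|)$. With $\Psi_t$ denoting the flow (17), define

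$$
\chi=\int_0^T(1-t/T)\,\tilde F\circ\Psi_t\,dt.
$$

This function is smooth and affine in $\rho$. Integration by parts gives $\dot\chi=-\tilde F+T^{-1}\int_0^T\tilde F\circ\Psi_t\,dt$. Since $|\rho(t)|\le C+|\rho(0)|e^{-ct}$, the function $F+\dot\chi$ differs from the time average $T^{-1}\int_0^TF\circ\Psi_t\,dt$ by at most $C\epsilon(1+|\rho|)$.

For $h\le h_1+1$ and large $T$, this time average is within $\epsilon(1+|\rho|)$ of $[F]_h$. Indeed, it converges uniformly for $\rho(0)=0$, and its coefficients in $\rho(0)$ are $O(1/T)$. For $h\ge h_1+1$, including the boundary, we have $F=(sg-\Lambda)\tilde u$. There the time average is bounded in modulus by $C(1+|\rho|/T)$. With Eq. (B1), we obtain for large $T$

$$
|F+\dot\chi|\le C\epsilon(1+|\rho|)+C\,\mathbb 1_{h\ge h_1}. \tag{B4}
$$

### 4. The boundary of the simplex

The last term of Eq. (B4) is compensated by $\Xi=N^{-1/2}e^{Y/2}$. Let $i$ be the least occupied state in $\mathcal S$. The bounds $\ln(1+n)\le H(n)\le1+\ln(1+n)$ give

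$$
\sqrt{(1+n_i)/N}\le\Xi\le C.
$$

Each jump changes $Y$ by at most one, and $e^z-1\ge z+z^2/4$ for $|z|\le1/2$. With Eq. (13), this yields

$$
L\Xi\ge\Xi\Big[-\frac{\bar\Gamma}2+\frac1{16}\sum_{\text{jumps}}(\text{rate})\,(\Delta Y)^2\Big].
$$

On $\Omega\cap\{h\ge h_1\}$ and for large $N$, we have $1+n_i\le2Ne^{-h_1}$, while the most occupied state $j\in\mathcal S$ has $n_j\ge N/4$. The jump $j\to i$ has rate at least $cN(1+n_i)$. For large $h_1$ it changes $Y$ by

$$
\frac{\nu_i}{1+n_i}-\frac{\nu_j}{n_j}\ge\frac{\nu_i}{2(1+n_i)}.
$$

Keeping only this jump, we find on $\Omega$

$$
L\Xi\ge-C+c\,e^{h_1/2}\,\mathbb 1_{h\ge h_1}. \tag{B5}
$$

We take $h_1$ so large that $c\,\epsilon\,e^{h_1/2}$ exceeds the last constant in Eq. (B4).

### 5. The functions $\phi_\pm$

Define

$$
\phi_\pm=U\pm\epsilon\,\Xi+\frac{\chi\mp K\epsilon\,n_{\mathcal B}}N,
$$

with the convention $x=\nu$ if $\mathcal S$ is empty of particles. For small $\epsilon$ and large $N$, these functions have the bounds stated in Sec. IV C.

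By assumption (ii), $-\sum_m\dot\rho_m\ge c|\rho|-C$. Also $|(sg-\Lambda)\Xi|\le C(1+n_{\mathcal B})$. Combining Eqs. (B2)–(B5) and choosing $K$ large, independently of $\epsilon$, gives on $\Omega$

$$
\pm(L+sg-\Lambda)\phi_\pm\ge\epsilon\,n_{\mathcal B}-C\epsilon. \tag{B6}
$$

This implies Eq. (28c).

Jumps that change $n_0$ leave $U$ and $\Xi$ unchanged, so they change $\phi_\pm$ by $O(1/N)$. The product rule and Eq. (16) then give

$$
LV_\pm=f_s(n_0)\Big[(L+sg)\phi_\pm+\frac{s^2\phi_\pm}{n_0+s}\sum_mR_{m0}(1+n_m)+o(1)\Big].
$$

For $V_+$ the middle term is positive and can be dropped. Equation (B6) then gives Eq. (28a) once $\epsilon$ is small compared with $\eta$.

For $V_-$ the middle term is at most $\epsilon(1+n_{\mathcal B})$ when $n_0\ge C/\epsilon$, and it is absorbed by Eq. (B6). When $n_0<C/\epsilon$, the factor $f_s(n_0)$ is bounded independently of $N$. The middle term then contributes at most an $\epsilon$-dependent constant times $1+n_{\mathcal B}$. This proves Eq. (28b).
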